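# A Coding Barrier for Lower Bounds on Small Depth Circuits with Parity Gates

Claude

*Autonomous unpublished manuscript*

**Abstract.** For depth $d$ circuits with AND, OR and parity gates, the known size lower bounds for functions in NP have the form $\exp(n^{1/(2d-O(1))})$. We relate the factor 2 in this exponent to a decoding problem. For all constants $d\ge 3$ and $\epsilon,\eta>0$, a natural proof that some function cannot be $\epsilon$-approximated in size $\exp(n^{1/(2d-4)+\eta})$ would give a polynomial time decoder for Reed–Muller codes of degree $n^{\eta/3}$ under random noise of bias $n^{-1/2-\eta/3}$. This is a polynomial factor beyond the known decoders. We also give a natural proof with exponent $1/(2d-3)$. Hence, if this decoding problem is hard, the best exponent that natural proofs can reach for approximation lies between $1/(2d-3)$ and $1/(2d-4)$.

## 1 Introduction and Results

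The complexity of the majority function is well understood for depth $d$ circuits of AND and OR gates. Computing it exactly takes size $\exp(\Theta(n^{1/(d-1)}))$, by Håstad [5] and by Lecomte and Ramakrishnan [7]. Computing it on all but a constant fraction of the inputs takes size $\exp(\Theta(n^{1/(2d-2)}))$, by O'Donnell and Wimmer [10] and by Amano [1].

When parity gates are allowed, the method of Razborov [13] and Smolensky [16] gives the lower bound $\exp(\Omega(n^{1/(2d-2)}))$ for approximating majority. Amano's circuits show that this is tight. For exact computation, Oliveira, Santhanam and Srinivasan [11] improved the exponent to $1/(2d-4)$. It is a long-standing problem to remove the factor 2 for *some* function in NP, and so to match Håstad's bound. Viola [17] removed it for a function in $\mathrm{E}^{\mathrm{NP}}$ by the algorithmic method. The recent exponential correlation bounds [4] concern polynomials of degree below $\sqrt n$, and they leave the factor in place.

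The proof of Razborov and Smolensky is *natural* in the sense of Razborov and Rudich [14]. Cryptographic assumptions rule out natural proofs of exponent $c/d$ for a large constant $c$ (see Loff, Sherif, Talebanfard and Ugazio [8]). That says nothing about the gap between $1/(2d)$ and $1/d$, which is the subject of this paper.

Our barrier comes from coding theory. Take the truth table of a polynomial of degree $r$ in $n$ variables over $\mathbb F_2$, and flip each bit independently with probability $(1-\gamma)/2$. The task is to recover the polynomial in time $2^{O(n)}$, which is polynomial in the length of the table. For $r=n^{\Omega(1)}$, the best algorithm we know of is that of Saptharishi, Shpilka and Volk [15]. It finds an error locator of degree at most $(n-r)/2$, and so it needs $\gamma=\Omega(r/\sqrt n)$. To our knowledge, no polynomial time decoder is known for $r=n^{\Omega(1)}$ and $\gamma\le 1/\sqrt n$.

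We prove the following for every constant $d\ge3$.

(i) A natural proof of an approximation lower bound with exponent $1/(2d-4)+\eta$ yields a polynomial time decoder for $r=n^{\eta/3}$ and $\gamma=n^{-1/2-\eta/3}$. Larger exponents yield decoders for smaller $\gamma$ (Theorem 2 and Corollary 3).

(ii) There is a natural proof of an approximation lower bound with exponent $1/(2d-3)$. It applies to the mod 3 function, which is therefore strictly harder to approximate than majority (Theorem 6).

Result (i) is the main one. Both statements are unconditional, but (i) is a barrier only to the extent that the decoding problem is hard. It concerns proofs that tolerate a constant fraction of errors, called *tolerant* natural proofs in [3]. It does not cover proofs that work only for exact computation, and we do not determine the exact complexity of majority with parity gates.

The idea for (i) is to take the majority of $m\approx\gamma^{-2}$ random polynomials and to randomize the outcome near a tie. The resulting function is close to a small circuit, because Amano's construction approximates majority at half the depth that exact computation needs. On the other hand, when all but one of the polynomials are known, the function can be sampled from a very noisy copy of the remaining one. So a test that tells it from a random function also detects noisy codewords.

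The closest earlier works are those of Carmosino, Impagliazzo, Kabanets and Kolokolova [2,3], who turn natural proofs into learning algorithms, and of Oliveira, Santhanam and Tell [12], who turn them into attacks on instances of Goldreich's generator. Our randomized tie-breaking is the exponential mechanism of differential privacy [9]. Its simulation from one noisy bit is a case of the extremality of randomized response [6]. The decoder uses Yao's next-bit predictor [18]. The proof of (ii) adapts the restriction argument of [11] to constant error.

Section 2 fixes the terminology. Section 3 defines the random functions that we use. Result (i) is proved in Section 4 and result (ii) in Section 5. Two lemmas are proved in the Appendix.

## 2 Notations and Definitions

We write $|x|$ for the Hamming weight of $x\in\{0,1\}^n$. For odd $m$, let $\mathsf{Maj}_m(z)=1$ iff $|z|>m/2$. Let $\mathsf{Mod}_3(x)=1$ iff 3 divides $|x|$. A function is an *$\epsilon$-approximation* of $f$ if it differs from $f$ on at most an $\epsilon$ fraction of the inputs.

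Circuits have AND, OR and parity gates of unbounded fan-in. Negations and constants are free. The *size* is the number of gates. The *height* of a gate is the largest number of gates on a path from an input to it, itself included, and the *depth* is the height of the output. Let $\mathcal C(d,s,\epsilon)$ be the set of functions of $n$ variables that have an $\epsilon$-approximation computed in depth at most $d$ and size at most $s$.

A *natural property against* $\mathcal C(d,s(n),\epsilon)$ is a sequence of sets $R_n$ of Boolean functions of $n$ variables such that, for some integer constant $c\ge 1$ and all large $n$:

1. membership in $R_n$ can be decided from the truth table in time $2^{cn}$;
2. $R_n$ contains at least a $2^{-cn}$ fraction of all functions;
3. $R_n$ is disjoint from $\mathcal C(d,s(n),\epsilon)$.

The Reed–Muller code $\mathrm{RM}(n,r)$ is the set of functions $\mathbb F_2^n\to\mathbb F_2$ of degree at most $r$. Its dual code has distance $2^{r+1}$. Hence the values of a uniformly random codeword at any $2^r$ distinct points are independent uniform bits.

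*Noise of bias $\gamma$* is a random function $\mathbf e$ whose values are independent, each being 0 with probability $(1+\gamma)/2$. A *decoder* is a randomized algorithm that, for every $P\in\mathrm{RM}(n,r)$, recovers $P$ from $P\oplus\mathbf e$ with probability $1-o(1)$. Our algorithms toss $2^{O(n)}$ biased coins. Computing each bias to $n^2$ bits changes the output distribution by $o(1)$, so we treat these coins as exact.

We use the following result, due to O'Donnell and Wimmer for $h=2$ and to Amano for $h\ge3$.

**Fact A** ([1,10]). *For all constants $h\ge2$ and $0<\epsilon<1/2$, some $\epsilon$-approximation of $\mathsf{Maj}_m$ is computed by a depth $h$ circuit of AND and OR gates of size $\exp(O(m^{1/(2h-2)}))$.*

We also use the bound $\binom mt\le 2^m/\sqrt m$, valid for all $m\ge 1$ and all $t$.

## 3 Random Functions

Let $0<\gamma\le1/2$, put $\lambda=1+\gamma$, and let $m$ be an odd integer of size polynomial in $n$, to be chosen later. For $t=0,\dots,m$, define
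$$\pi(t)=\frac1{1+\lambda^{m-2t}} .$$
Then $\pi(t)+\pi(m-t)=1$. Since $(1+\gamma)(1-\gamma)\le1$, we also have
$$1\le\frac{\pi(t+1)}{\pi(t)}\le\lambda^2\le\frac{1+\gamma}{1-\gamma}. \tag{1}$$

For $j=0,\dots,m$, define a random function $\mathbf H_j$ on $\{0,1\}^n$ in two steps.

1. Choose $\mathbf g_1,\dots,\mathbf g_m$ independently. The first $j$ are uniformly random Boolean functions, and the others are uniformly random codewords of $\mathrm{RM}(n,r)$.
2. For each $x$, put $\mathbf z(x)=(\mathbf g_1(x),\dots,\mathbf g_m(x))$. Independently for each $x$, set $\mathbf H_j(x)=1$ with probability $\pi(|\mathbf z(x)|)$.

Thus $\mathbf H_0$ is a majority of polynomials with randomized decisions near a tie. The function $\mathbf H_m$ is uniformly random, because its values are independent and $\pi(t)+\pi(m-t)=1$.

The next lemma converts a test between these two functions into a test for noisy codewords.

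**Lemma 1.** *Let $R$ be a set of functions whose membership can be decided in time $2^{O(n)}$. Let $\mathbf g$ be uniform in $\mathrm{RM}(n,r)$, let $\mathbf e$ be noise of bias $\gamma$, and let $\mathbf u$ be a uniformly random function. There is a randomized algorithm $\mathcal A$, running in time $2^{O(n)}$, such that*
$$\Pr[\mathcal A\text{ accepts }\mathbf u]-\Pr[\mathcal A\text{ accepts }\mathbf g\oplus\mathbf e]=\frac{\Pr[\mathbf H_m\in R]-\Pr[\mathbf H_0\in R]}{m}.$$

**Proof** For $0\le t<m$ and $b\in\{0,1\}$, put
$$a_b(t)=\frac{(1+\gamma)\,\pi(t+b)-(1-\gamma)\,\pi(t+1-b)}{2\gamma}.$$
By Eq. (1), $a_b(t)\ge0$. Since $1-\pi(t)=\pi(m-t)$, we have $1-a_b(t)=a_{1-b}(m-1-t)\ge0$. So $a_b(t)$ is a probability. Expanding the definition gives
$$\frac{1+\gamma}2\,a_b(t)+\frac{1-\gamma}2\,a_{1-b}(t)=\pi(t+b). \tag{2}$$

On input a truth table $y$, the algorithm picks $j\in\{1,\dots,m\}$ uniformly. It samples uniformly random functions $\mathbf g_i$ for $i<j$ and uniformly random codewords $\mathbf g_i$ for $i>j$. For each $x$ it computes the integer $t(x)=\sum_{i\ne j}\mathbf g_i(x)$, and sets $f(x)=1$ independently with probability $a_{y(x)}(t(x))$. It accepts iff $f\in R$.

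Suppose that $y=g\oplus\mathbf e$ for a fixed function $g$. Given $j$ and the $\mathbf g_i$, the values $f(x)$ are independent, and by Eq. (2) each is 1 with probability $\pi(t(x)+g(x))$. So if $g$ is a random codeword, then $f$ is distributed as $\mathbf H_{j-1}$. If $g$ is a uniformly random function, then $y$ is distributed as $\mathbf u$ and $f$ as $\mathbf H_j$. The difference of the acceptance probabilities is the average over $j$ of $\Pr[\mathbf H_j\in R]-\Pr[\mathbf H_{j-1}\in R]$, which telescopes. $\square$

## 4 Decoders from Natural Proofs

We can now state the main theorem.

**Theorem 2.** *Let $d\ge3$ and $0<\epsilon<1/2$ be constants, and let $\rho,\beta,\kappa$ be positive rational constants with*
$$\rho+\frac{\beta}{d-2}<\kappa .$$
*If there is a natural property against $\mathcal C(d,2^{n^\kappa},\epsilon)$, then $\mathrm{RM}(n,\lfloor n^\rho\rfloor)$ has a decoder for noise of bias $n^{-\beta}$ that runs in time $2^{O(n)}$.*

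Taking $\rho=\eta/3$ and $\beta=1/2+\eta/3$ gives result (i).

**Corollary 3.** *Let $d\ge3$ and $0<\epsilon<1/2$ be constants, and let $\eta>0$ be rational. A natural property against $\mathcal C(d,2^{n^{1/(2d-4)+\eta}},\epsilon)$ yields a decoder for $\mathrm{RM}(n,\lfloor n^{\eta/3}\rfloor)$ under noise of bias $n^{-1/2-\eta/3}$, running in time polynomial in the block length.*

At Håstad's exponent $\kappa=1/(d-1)$, the theorem allows every $\beta<1-1/(d-1)$, for a small enough $\rho$.

Besides Lemma 1, the proof needs two ingredients. Section 4.1 shows that $\mathbf H_0$ is close to a small circuit. Section 4.2 passes from detecting noisy codewords to decoding them.

### 4.1 Approximating the Random Function

Let $m$ be the least odd integer that is at least $(8/(\epsilon\gamma))^2$.

**Lemma 4.** *Let $d\ge3$, $0<\epsilon<1/2$ and the integer $c\ge1$ be constants, and let $r$ tend to infinity with $n$. There is*
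$$s=\exp\!\big(O(r\,\gamma^{-1/(d-2)}\log n)\big)$$
*such that $\Pr[\mathbf H_0\notin\mathcal C(d,s,\epsilon)]=O(2^{-(c+1)n})$.*

**Proof** Put $k=m^{1/(2d-4)}=O(\gamma^{-1/(d-2)})$. By Fact A, there is a circuit of AND and OR gates, of depth $d-1$ and size $S=2^{O(k)}$, that computes an $\epsilon/4$-approximation of $\mathsf{Maj}_m$.

Let $w=\lceil\log_2(4S/\epsilon)\rceil=O(k)$. Replace each gate of height 1 that reads more than $w$ distinct literals by a constant, namely 0 for AND and 1 for OR. Each replaced gate is wrong with probability at most $2^{-w}$. So the resulting circuit $C$ computes an $\epsilon/2$-approximation of $\mathsf{Maj}_m$.

We first bound the complexity of $x\mapsto C(\mathbf z(x))$. After substituting the polynomials $\mathbf g_i$, each literal and each gate of height 1 in $C$ becomes a polynomial in $x$ of degree at most $wr$. Such a polynomial is a parity of at most $(n+1)^{wr}$ monomials, so it has a circuit of depth 2. Using these circuits raises the depth of $C$ by at most one. Hence, for every choice of the polynomials, $C(\mathbf z(x))$ has depth at most $d$ and size at most
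$$s:=S+(S+2m)\big((n+1)^{wr}+1\big)=\exp(O(rk\log n)).$$

We next compare this function with $\mathbf H_0$. For a fixed $x$, the vector $\mathbf z(x)$ is uniform in $\{0,1\}^m$. Given $|\mathbf z(x)|=t$, the bit $\mathbf H_0(x)$ differs from $\mathsf{Maj}_m(\mathbf z(x))$ with probability at most $\lambda^{-|2t-m|}$. Therefore
$$\Pr[\mathbf H_0(x)\ne\mathsf{Maj}_m(\mathbf z(x))]\le\frac1{\sqrt m}\sum_{t=0}^m\lambda^{-|2t-m|}\le\frac{2}{\sqrt m\,(1-\lambda^{-2})}\le\frac2{\gamma\sqrt m}\le\frac\epsilon4 .$$
The third inequality uses $1-(1+\gamma)^{-2}\ge\gamma$, which holds for $\gamma\le1/2$.

Let $X_x$ be the indicator of the event $\mathbf H_0(x)\ne C(\mathbf z(x))$. We have shown that $\mathbb E X_x\le3\epsilon/4$. The variables $X_x$ are $2^r$-wise independent, and hence $(2c+2)$-wise independent for large $n$. Thus
$$\mathbb E\Big(\sum_x(X_x-\mathbb EX_x)\Big)^{2c+2}=O(2^{(c+1)n}),$$
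because a term of the expansion vanishes unless each of its indices occurs at least twice. By Markov's inequality,
$$\Pr\Big[\sum_xX_x>\epsilon2^n\Big]\le\frac{O(2^{(c+1)n})}{(\epsilon2^n/4)^{2c+2}}=O(2^{-(c+1)n}).\qquad\square$$

### 4.2 From Detecting to Decoding

The next lemma shows that an exponentially small advantage suffices for decoding, at the cost of a constant factor in the number of variables. Its proof is in the Appendix (Section 6.1).

**Lemma 5.** *Let $b\ge1$ be an integer constant and let $n=\lfloor N/(2b+4)\rfloor$. Suppose that a randomized algorithm running in time $2^{O(n)}$ satisfies, in the notation of Lemma 1,*
$$\Pr[\mathcal A\text{ accepts }\mathbf u]-\Pr[\mathcal A\text{ accepts }\mathbf g\oplus\mathbf e]\ge2^{-bn}.$$
*Then $\mathrm{RM}(N,r)$ has a decoder for noise of bias $\gamma$ that runs in time $2^{O(N)}$.*

**Proof of Theorem 2** Let $R_n$ be the natural property and let $c$ be its constant. We construct a decoder for $N$ variables, where $N$ is large. Put
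$$r=\lfloor N^\rho\rfloor,\qquad\gamma=N^{-\beta},\qquad n=\lfloor N/(2c+6)\rfloor,$$
and choose $m$ as in Section 4.1. Then $m$ is polynomial in $n$.

The size $s$ in Lemma 4 is $\exp(O(n^{\rho+\beta/(d-2)}\log n))$, which is at most $2^{n^\kappa}$ for large $n$. Since $R_n$ is disjoint from $\mathcal C(d,2^{n^\kappa},\epsilon)$, we get
$$\Pr[\mathbf H_0\in R_n]=O(2^{-(c+1)n}).$$
On the other hand, $\mathbf H_m$ is uniformly random, so $\Pr[\mathbf H_m\in R_n]\ge2^{-cn}$.

Lemma 1 now gives an algorithm with advantage at least $2^{-cn}/(2m)\ge2^{-(c+1)n}$. Lemma 5, with $b=c+1$, turns it into the required decoder. $\square$

## 5 A Natural Proof with Exponent $1/(2d-3)$

This section shows that the constant $2d-4$ in Corollary 3 is within one of what natural proofs achieve.

**Theorem 6.** *For every constant $d\ge3$ there is $\alpha>0$ and a natural property against $\mathcal C(d,2^{\alpha n^{1/(2d-3)}},1/20)$ that contains $\mathsf{Mod}_3$ for all large $n$.*

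We use the rank form of Smolensky's argument, as in [14,16]. Let $\omega$ be a primitive cube root of unity in $\mathbb F_4$. Let $V$ be the space of functions $\{0,1\}^\ell\to\mathbb F_4$ of degree at most $\ell/2$. For $g:\{0,1\}^\ell\to\mathbb F_4$, put
$$\nu(g)=2^{-\ell}\big(\dim(V+gV)-\dim V\big)\in[0,1].$$
The following standard facts are proved in the Appendix (Section 6.2).

**Lemma 7.** *Let $\ell\ge1$.*

*(a) If $g$ is a linear combination of $g_1$, $g_2$ and the constant function 1, then $\nu(g)\le\nu(g_1)+\nu(g_2)$.*

*(b) $\nu(\omega^{|x|})\ge1/2-1/\sqrt\ell$.*

*(c) If $g$ agrees with a polynomial of degree at most $D$ outside a $\delta$ fraction of the inputs, then $\nu(g)\le\delta+D/\sqrt\ell$.*

**Proof of Theorem 6** Let $\alpha>0$ be a small rational constant. Put $k=\lceil\alpha n^{1/(2d-3)}\rceil$ and $p=1/(20k)$. Let $\sigma$ be a random restriction that leaves each variable free with probability $p$ and otherwise assigns it a uniform bit. With probability $1-o(1)$, the number $\ell$ of free variables lies between $pn/2$ and $n/2$. Note that $pn\to\infty$. Define
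$$\mu(f)=\mathbb E_\sigma\,\nu(f|_\sigma),\qquad R_n=\{f:\mu(f)\ge1/10\}.$$
Membership in $R_n$ is decided in time $2^{O(n)}$ by Gaussian elimination for each of the $3^n$ restrictions.

We first show that $R_n$ contains $\mathsf{Mod}_3$ and is large. For $a\in\{0,1,2\}$, let $g_a$ be the indicator of $|x|\equiv a\pmod3$ on $\ell$ variables. The function $\omega^{|x|}$ is a linear combination of 1 and any two of the $g_a$. By Lemma 7(a) and (b), the average of $\nu(g_0),\nu(g_1),\nu(g_2)$ is at least $1/4-1/(2\sqrt\ell)$.

Given a set of at most $n/2$ free variables, the restriction of $\mathsf{Mod}_3$ is each $g_a$ with probability $1/3+o(1)$. Hence $\mu(\mathsf{Mod}_3)\ge1/4-o(1)$. By Lemma 7(a), every $f$ satisfies
$$\mu(f)+\mu(f\oplus\mathsf{Mod}_3)\ge1/4-o(1).$$
So $R_n$ contains at least half of all functions.

It remains to show that $\mu(f)<1/10$ whenever a circuit of depth at most $d$ and size at most $2^k$ computes a $1/20$-approximation of $f$. We approximate the restricted circuit by a polynomial over $\mathbb F_2$ in three steps. All errors are averaged over $\sigma$ and a uniform assignment to the free variables, which together form a uniform input.

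*Step 1.* Replace the AND and OR gates of height 1 that read more than $2k$ distinct literals by constants, as in Lemma 4. The error is at most $2^k2^{-2k}=2^{-k}$.

*Step 2.* Each AND gate of height 2 is now the conjunction of a CNF of width at most $2k$ and some affine functions. The same holds for the negation of each OR gate of height 2. Håstad's switching lemma [5] states that, after applying $\sigma$, a CNF of width $w$ has decision tree depth at least $t$ with probability at most $(5pw)^t$. Take $w=t=2k$. With probability at least $1-2^{-k}$, all these CNFs then have degree at most $2k$.

*Step 3.* Following Razborov [13], an AND of polynomials $q_i$ can be replaced by
$$\prod_{j=1}^t\Big(1+\sum_i\xi_{ij}(1+q_i)\Big)$$
with independent uniform bits $\xi_{ij}$. This multiplies the degree by at most $t$ and errs on each input with probability at most $2^{-t}$. OR gates are treated dually, and parity gates do not increase the degree. Use $t=2k$ for the conjunctions of affine functions in Step 2 and for the AND and OR gates of heights $3,\dots,d-1$. Use $t=6$ for an AND or OR gate of height $d$, which can only be the output. The error of this step is at most $2^{-k}+2^{-6}$.

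Gates of height at most 2 receive degree at most $4k$. Gates of height $i$, for $2\le i\le d-1$, receive degree at most $2(2k)^{i-1}$. The output therefore receives degree at most $D=12(2k)^{d-2}$. By Lemma 7(c),
$$\mu(f)\le\frac1{20}+\frac1{64}+\frac{D}{\sqrt{pn/2}}+o(1).$$
The third term is $O(\sqrt{k^{2d-3}/n})$, which is at most $1/50$ when $\alpha$ is small and $n$ is large. The total is then less than $1/10$. $\square$

## 6 Appendix

### 6.1 Proof of Lemma 5

Put $M=2^n$ and $\delta=2^{-bn}$, and list the points of $\mathbb F_2^n$ as $u_1,\dots,u_M$. Let $\mathbf y=\mathbf g\oplus\mathbf e$. Let $p_i$ be the probability that $\mathcal A$ accepts a table whose first $i$ values are those of $\mathbf y$ and whose other values are uniform bits. By assumption, $p_0-p_M\ge\delta$.

Define a predictor $\mathcal B$ that receives $i$ and the values $\mathbf y(u_1),\dots,\mathbf y(u_{i-1})$. It completes the table with uniform bits and runs $\mathcal A$. It outputs the bit that it placed at $u_i$ if $\mathcal A$ rejects, and the opposite bit if $\mathcal A$ accepts.

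Let $p_i'$ be defined as $p_i$, but with the $i$-th value negated. Then $p_{i-1}=(p_i+p_i')/2$, so
$$\Pr[\mathcal B=\mathbf y(u_i)]=\frac{1-p_i}2+\frac{p_i'}2=\frac12+p_{i-1}-p_i .$$
For a uniformly random $i$, this is at least $1/2+\delta/M$. The bit $\mathbf e(u_i)$ is independent of $\mathbf g$ and of everything that $\mathcal B$ sees. Hence
$$\Pr[\mathcal B=\mathbf y(u_i)]-\frac12=\gamma\Big(\Pr[\mathcal B=\mathbf g(u_i)]-\frac12\Big),$$
and, for a uniformly random $i$,
$$\Pr[\mathcal B=\mathbf g(u_i)]\ge\frac12+\frac\delta M. \tag{3}$$

Now let $Y=P\oplus\mathbf E$ be the received word, where $P\in\mathrm{RM}(N,r)$ and $\mathbf E$ is noise of bias $\gamma$. Identify $\mathbb F_2^n$ with the field $\mathbb F_M$, and embed $\mathbb F_M^{2b+4}$ as a linear subspace of $\mathbb F_2^N$. For each $v\in\mathbb F_M^{2b+3}$, the map $\phi_v(u)=(u,uv)$ is $\mathbb F_2$-linear and injective. The images of two different maps meet only in 0.

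To find $P(x)$, we run one trial for each $v$. Choose $i$ uniformly and $q\in\mathrm{RM}(n,r)$ uniformly. Give $\mathcal B$ the index $i$ and the values
$$Y\big(x+\phi_v(u+u_i)\big)\oplus q(u),\qquad u=u_1,\dots,u_{i-1}.$$
The vote of this trial is the output of $\mathcal B$ plus $q(u_i)$, modulo 2.

The function $g(u)=P(x+\phi_v(u+u_i))\oplus q(u)$ is a uniformly random codeword of $\mathrm{RM}(n,r)$, independent of $i$. The values given to $\mathcal B$ are values of $g$ with independent noise of bias $\gamma$. Moreover, $g(u_i)=P(x)\oplus q(u_i)$. By Eq. (3), the vote equals $P(x)$ with probability at least $1/2+\delta/M$.

No trial reads the position $x$, so different trials read disjoint sets of positions. The $M^{2b+3}$ votes are therefore independent. By Hoeffding's inequality, their majority is wrong with probability at most
$$\exp\!\big(-2M^{2b+3}(\delta/M)^2\big)=\exp(-2M).$$
A union bound over the $2^N$ points $x$ shows that all of $P$ is recovered with probability $1-o(1)$. The running time is $2^{O(N)}$. $\square$

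### 6.2 Proof of Lemma 7

(a) We have $V+gV\subseteq V+g_1V+g_2V$. The dimension of the latter space modulo $V$ is at most the sum of the dimensions of $V+g_1V$ and $V+g_2V$ modulo $V$.

(b) The functions $\chi_S(x)=\prod_{i\in S}\omega^{x_i}$ span all functions on $\{0,1\}^\ell$. If $|S|\le\ell/2$, then $\chi_S\in V$. Otherwise
$$\chi_S=\omega^{|x|}\prod_{i\notin S}\omega^{-x_i}\in\omega^{|x|}V.$$
So $V+\omega^{|x|}V$ has dimension $2^\ell$, while $\dim V\le2^{\ell-1}+2^\ell/\sqrt\ell$.

(c) Every element of $V+gV$ is the sum of a polynomial of degree at most $\ell/2+D$ and a function supported on the exceptional inputs. There are at most $D\,2^\ell/\sqrt\ell$ multilinear monomials whose degree lies in $(\ell/2,\ell/2+D]$, and there are at most $\delta2^\ell$ exceptional inputs. $\square$
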